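# Mekler's construction and the collapse of indiscernibles: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boissonneau, Papadopoulos and Touchard state that, for every Ramsey structure $I$, a nice graph and its Mekler group collapse $I$-indiscernibles in the same way. We show that this is false in the stated generality. We then give a short proof under a pigeonhole condition on $I$. The condition holds for the index structures that characterise stability, $\mathrm{NIP}_k$ and $\mathrm{NFOP}_k$, and for ordered free amalgamation classes. The proof uses no quantifier elimination and assumes no structure theory of Mekler groups.

## 1. Introduction

### Definitions

Fix an odd prime $p$. For a graph $C$, let $M(C)$ be the group generated by the vertices of $C$ in the variety of groups of class at most $2$ and exponent $p$, subject to the relations that adjacent vertices commute. The graph is *nice* if it has at least two vertices, has no triangles or squares, and for all distinct $x,y$ some vertex other than $x,y$ is adjacent to $x$ but not to $y$.

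A *Ramsey structure* $I$ is the infinite Fraïssé limit of a Ramsey class of finite structures in a countable language. *Orbits* are orbits of $\operatorname{Aut}(I)$. A sequence $(a_i)_{i\in I}$ consists of finite tuples whose lengths depend only on the orbit of $i$. We write $a_{\bar\imath}\equiv a_{\bar\jmath}$ if corresponding tuples have equal lengths and the concatenations have the same type.

For a reduct $J$ of $I$, the sequence is *$J$-indiscernible* if $a_{\bar\imath}\equiv a_{\bar\jmath}$ whenever $\bar\imath,\bar\jmath$ have the same quantifier-free type in $J$. Following [BPT]:

- a theory *collapses $I$ to $J$* if all its $I$-indiscernible sequences are $J$-indiscernible;
- it *collapses $I$* if each of them is $J$-indiscernible for some *strict* reduct $J$, meaning one that is not interdefinable with $I$.

### Previous results

Mekler [Me] proved that $C\mapsto M(C)$ preserves stability. Chernikov and Hempel [CH] proved that it preserves $\mathrm{NIP}_k$ and $\mathrm{NTP}_2$. See Ahn and Kim [AK] for more recent results. The main theorem of Boissonneau, Papadopoulos and Touchard is the following general statement.

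> **Statement A** ([BPT, Theorem A]). Let $I$ be a Ramsey structure, $J$ a reduct of $I$, and $C$ a nice graph. Then $\operatorname{Th}(C)$ collapses $I$ (respectively, collapses $I$ to $J$) if and only if $\operatorname{Th}(M(C))$ does.

Their argument uses three successive relative quantifier eliminations and an analysis of indiscernibles at each stage. A second argument assumes a finite relational language and "specific collapsing", and quotes the structure theory of [CH, Ho]. I know of no other proof.

### What is new

When forming elementary extensions $I^*\succeq I$, we give $I$ a predicate for every $\operatorname{Aut}(I)$-invariant relation. We write $O^*$ for the interpretation of $O$ in $I^*$. A *copy* of a finite tuple $\bar\imath$ is a tuple satisfying the predicate for the orbit of $\bar\imath$. Consider this pigeonhole condition.

> **(P)** For every orbit $O\subseteq I$ there is $I^*\succeq I$ such that, whenever $O^*$ is coloured with countably many colours, some colour class contains a copy of every finite tuple from $O$.

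For finitely many colours, this would follow from the Ramsey property.

**Theorem 1.** *Let $C$ be a nice graph and $I$ a Ramsey structure satisfying* (P).

*(a) For every $I$-indiscernible sequence $(a_i)$ in $\operatorname{Th}(M(C))$ there is an $I$-indiscernible sequence $(c_i)$ in $\operatorname{Th}(C)$ such that*
$$c_{\bar\imath}\equiv c_{\bar\jmath}\ \Longrightarrow\ a_{\bar\imath}\equiv a_{\bar\jmath}\qquad\text{for all }\bar\imath,\bar\jmath .$$

*(b) The same holds with the two theories exchanged.*

*Hence both forms of Statement A hold for $I$ and all its reducts.*

The last sentence is immediate: if $(c_i)$ is $J$-indiscernible, then so is $(a_i)$, and similarly in (b).

**Theorem 2.** *Without* (P), *both forms of Statement A are false, even for an $\aleph_0$-categorical $I$ in a finite language with function symbols.*

So I do not prove Statement A as printed, and no proof of it exists. Section 4 shows that Theorem 1 recovers the $\mathrm{NIP}_k$ and $\mathrm{NFOP}_k$ transfers of [BPT]. It also covers every $\aleph_0$-categorical $I$ for which the faulty step of their main proof is valid. I do not claim that (P) is necessary, and I do not know whether Statement A holds for every Ramsey structure in a finite *relational* language. Theorem B of [BPT], on stably embedded pairs, is not considered here.

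Sections 2 and 3 contain the whole proof of Theorem 1. The plan of writing elements as words in a transversal, making the words constant and extracting an indiscernible sequence comes from [CH]. It is also used in [BPT, §5]. There are three new ingredients.

1. We name the coordinate functions before passing to a saturated model. The structure theory then reduces to a short matrix calculation.
2. We make the words constant on one orbit at a time. In the main applications this needs only the ordinary pigeonhole principle.
3. We record equalities between generators by naming the generators with vertices. This removes the need for specific collapsing.

Beyond basic model theory, the proof uses two standard facts.

**Normal form.** For any graph $\Gamma$, the vertices form an $\mathbb F_p$-basis of $M(\Gamma)/M(\Gamma)'$. The commutators $[x,y]$, one for each pair of distinct non-adjacent vertices, form a basis of $M(\Gamma)'$. This is immediate from the normal form in the free group of the variety.

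**Modelling property** [Sc, MP]. Let $I$ be Ramsey and let $(a_i)_{i\in I}$ be a sequence in a monster model. There is an $I$-indiscernible sequence $(a'_i)$ such that $\varphi(a'_{\bar\imath})$ holds whenever $\varphi(a_{\bar\jmath})$ holds for all copies $\bar\jmath$ of $\bar\imath$ in $I$.

## 2. Types in a Mekler group

Let $C$ be nice. For $g\in M(C)$ and $x\in C$, let $\hat g(x)\in\mathbb F_p$ be the exponent of $x$ in $g$ modulo $M(C)'$. Expand $M(C)$ by predicates for $C$, its edges, and the relations $\hat g(x)=k$.

Let $\mathbb G$ be a monster model of this expansion, with graph $\mathbb C\subseteq\mathbb G$. The pure group $\mathbb G$ and the pure graph $\mathbb C$ serve as monster models of our two theories. Write $N(x)$ for the neighbourhood of $x$ in $\mathbb C$. The following facts hold in $M(C)$ and are first-order, so they hold in $\mathbb G$.

- **(F1)** The map $g\mapsto\hat g\in\mathbb F_p^{\mathbb C}$ is a homomorphism with central kernel $Z$. For a vertex $x$, the function $\hat x$ is the indicator of $x$.
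- **(F2)** A finite product $\prod_k[f_k,g_k]$ is trivial if and only if $\sum_k\big(\hat f_k(x)\hat g_k(y)-\hat f_k(y)\hat g_k(x)\big)=0$ for all non-adjacent $x,y$.
- **(F3)** $|N(x)\cap N(y)|\le1$ for $x\ne y$.

The *support* of $g$ is the support of $\hat g$. Call $g$ a *leaf* if its support has at least two elements and lies in some $N(x)$. This $x$ is unique by (F3), and we call it the *handle* $h(g)$. For a vertex $x$, put $h(x)=x$. Partition $\mathbb G$ into four definable *kinds*:
$$D_0=Z,\qquad D_1=\mathbb C,\qquad D_2=\{\text{leaves}\},\qquad D_3=\text{the rest}.$$

Call $B\subseteq\mathbb G$ *free* if each $B\cap D_k$ is linearly independent in $\mathbb G/\mathbb G'$ modulo the span of $\bigcup_{l<k}D_l$. Here $\mathbb G'$ is the abstract derived subgroup.

Freeness is expressed by a set of first-order formulas. They say, for each $r$, that no nontrivial linear combination of distinct members of one kind is a product of at most $r$ commutators and elements of earlier kinds.

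Every free set extends to a maximal one, which we call a *basis*. A basis $B$ contains $\mathbb C$ and gives a vector space basis of $\mathbb G/\mathbb G'$. It generates $\mathbb G$, because $\mathbb G=\langle B\rangle\mathbb G'$ and $\mathbb G'$ is central, so $\mathbb G'=\langle B\rangle'$.

Fix a basis $B$. Put $B^+=B\setminus(Z\cup\mathbb C)$, and let $B_x$ be the set of leaves in $B$ with handle $x$. Write $u=^*v$ if two functions on $\mathbb C$ differ at only finitely many vertices. We need two observations.

**(1)** *The functions $\hat b$, for $b\in B^+$, are linearly independent modulo $=^*$.*

This follows from freeness, since elements of finite support lie in $\langle\mathbb C\rangle Z$.

**(2)** *If $g$ is supported in $N(x)$, then modulo $=^*$ the function $\hat g$ is a linear combination of the $\hat b$ with $b\in B_x$.*

We may assume that $g$ is a leaf. Then $\hat g=^*\sum_yv_y$, a finite sum in which $v_y$ is a combination from $B_y$. Let $y\neq x$. The function $v_y$ is supported in $N(y)$. By (F3), $\hat g$ and the other summands vanish at all but finitely many points of $N(y)$. Hence $v_y=^*0$.

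Now make $B$ a graph. Keep the edges of $\mathbb C$, join each leaf to its handle, and join each element of $B\cap Z$ to every other element of $B$.

The next three lemmas are versions of known results; see [Me], [Ho, §A.3] and [CH, Lemma 2.14]. We prove them directly.

**Lemma 3.** *The inclusion $B\subseteq\mathbb G$ induces an isomorphism $M(B)\to\mathbb G$.*

*Proof.* Adjacent elements commute by (F2), so the homomorphism exists. It is onto, and its kernel lies in $M(B)'$.

By the normal form, an element of the kernel is given by an alternating matrix $(\lambda_{ab})$ indexed by $\mathbb C\cup B^+$. This matrix has finitely many nonzero entries and vanishes on adjacent pairs. By (F2), for each vertex $x$ the function
$$\omega_x=\sum_b\Big(\sum_a\lambda_{ab}\,\hat a(x)\Big)\hat b$$
is supported in $N(x)$.

There are only finitely many distinct functions $\omega_x$. So all but finitely many $x$ satisfy $\omega_x=\omega_y$ for some $y\ne x$, and then $\omega_x=^*0$ by (F3). By (1), $\sum_a\lambda_{ab}\hat a=^*0$ for each $b\in B^+$. By (1) again, $\lambda_{ab}=0$ for $a,b\in B^+$.

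Consequently $\omega_x=^*\sum_{b\in B^+}\lambda_{xb}\hat b$ for every vertex $x$. By (1) and (2), $\lambda_{xb}=0$ for $b\in B^+\setminus B_x$. The same holds for $b\in B_x$ by adjacency.

Finally, $\lambda_{xy}=\omega_x(y)=0$ for non-adjacent vertices $x,y$. So $\lambda=0$. ∎

For a tuple $\bar b$, let $h(\bar b)$ list the handles of its vertices and leaves. Call a finite partial injection $\bar b\mapsto\bar b'$ of $B$ *good* if it preserves kinds and $h(\bar b)\equiv h(\bar b')$ in the graph $\mathbb C$.

**Lemma 4.** *Good maps are elementary in the pure group $\mathbb G$.*

*Proof.* A good map is an isomorphism between induced subgraphs of $B$. By Lemma 3 and the normal form, it induces an isomorphism between the subgroups they generate. Inverses of good maps are good, and $B$ generates $\mathbb G$. So these isomorphisms form a back-and-forth system, provided that every good map $\bar b\mapsto\bar b'$ extends to any further $b\in B$.

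If $b\in D_0\cup D_3$, send it to an unused element of $B$ of the same kind. One exists because the domain and range contain equally many elements of that kind.

Otherwise, choose a vertex $x$ with $(h(\bar b),h(b))\equiv(h(\bar b'),x)$. If $b$ is a vertex, send it to $x$.

If $b$ is a leaf, its support is infinite by (1). Thus $N(h(b))$ is infinite, and so is $N(x)$. By saturation, infinitely many elements of $\mathbb G$ have pairwise disjoint infinite supports in $N(x)$. By (2), $B_x$ is infinite. Send $b$ to an unused element of $B_x$. ∎

**Lemma 5.** *Two tuples of vertices have the same graph type if and only if they have the same group type.*

*Proof.* Lemma 4 gives one direction. For the other, we interpret $C$ in $M(C)$.

We claim that $g$ has one-point support exactly when $g$ is noncentral and has nonabelian centraliser. Niceness gives every vertex a non-neighbour and two non-adjacent neighbours, which proves necessity. Elements with empty support are central.

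Now let $x\neq y$ lie in the support of $g$, and put $U=\{\hat u:[u,g]=1\}$. By (F2), a member of $U$ that vanishes at $x$ is supported in $N(x)$, and likewise for $y$. If $x,y$ are adjacent, only $0\in U$ vanishes at both, since there are no triangles. If they are not adjacent, a member that vanishes at $x$ also vanishes at $y$, so it is supported in $N(x)\cap N(y)$. In both cases $\dim U\le2$. As $0\ne\hat g\in U$, the centraliser is abelian. This proves the claim.

By niceness, two elements with one-point supports have the same support exactly when they have the same centraliser. If their supports differ, these are adjacent exactly when the elements commute. So every graph formula about vertices translates into a group formula. ∎

## 3. Proof of Theorem 1

For (b), regard the given sequence of vertices as a sequence in the group and apply Lemma 5.

For (a), let $(a_i)$ be $I$-indiscernible in the group $\mathbb G$. List the orbits on $I$ as $O_0,O_1,\dots$.

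**Step 1: one tuple of words for each orbit.** We choose tuples of group words $t_0,t_1,\dots$ recursively. Given $t_0,\dots,t_{m-1}$, an *$m$-presentation* over $K\succeq I$ consists of tuples $a'_j$ for $j\in K$, and tuples $b_j$ for $j\in O_0^K\cup\dots\cup O_{m-1}^K$, such that:

1. $a'_{\bar\jmath}\equiv a_{\bar\imath}$ in the group whenever $\bar\jmath$ is a copy of $\bar\imath$;
2. $a'_j=t_l(b_j)$ whenever $l<m$ and $j\in O_l^K$;
3. the entries of all the $b_j$ together form a free set.

These conditions form a partial type. The sequence $(a_i)$ is a $0$-presentation over $I$.

Suppose that there is an $m$-presentation over $I$. Take $I^*$ as in (P) for $O_m$. Any finitely many of the conditions over $I^*$ involve only finitely many indices and orbit predicates, and by elementarity the same pattern occurs in $I$. So compactness gives an $m$-presentation over $I^*$.

Extend its free set to a basis. For each $j\in O_m^*$, write $a'_j$ as a tuple of words in a finite tuple $b_j$ from this basis, and colour $j$ by that tuple of words. By (P), the class $X$ of some colour $t_m$ contains a copy of every finite tuple from $O_m$.

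A copy of a subtuple always extends to a copy of the whole tuple. This holds in $I$, and hence in $I^*$. So every finite tuple from $I$ has a copy whose entries in $O_m^*$ all lie in $X$. By compactness, there is an $(m+1)$-presentation over $I$.

One more application of compactness treats all orbits together. After replacing $(a_i)$ by a sequence of the same group type, we have
$$a_i=t_m(b_i)\qquad(i\in O_m),$$
where the entries of the $b_i$ form a countable free set $S$.

**Step 2: naming the generators.** Choose an injection $S\to\mathbb C$. This is possible even if $C$ is finite, since then $C$ is the only basis. Let $n_i$ be the image of the tuple $b_i$.

Fix vertices $u\ne v$. For $i\in O_m$, let $e_i=(u,\dots,u,v)$, with $m+1$ occurrences of $u$.

Apply the modelling property to $(e_i,b_i,n_i)_{i\in I}$ in the expanded structure, and keep the same notation. The following are preserved:

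- the group type of the sequence of tuples $t_m(b_i)$;
- freeness of the set of entries of the $b_i$;
- the fact that $e_i$ and $n_i$ consist of vertices, and the equality pattern of $e_i$;
- the fact that two entries of the $b$'s are equal exactly when the corresponding entries of the $n$'s are equal.

By indiscernibility, the kinds of the entries of $b_i$ now depend only on the orbit of $i$. Since $h$ is definable, the sequence
$$c_i=(e_i,\ n_i,\ h(b_i))$$
is $I$-indiscernible in $\mathbb C$.

Suppose that $c_{\bar\imath}\equiv c_{\bar\jmath}$. The $e$'s show that corresponding indices lie in the same orbit, so they carry the same words and kinds. The $n$'s show that $b_{\bar\imath}\mapsto b_{\bar\jmath}$ is a well-defined injection. The handles show that it is good. Lemma 4 gives $b_{\bar\imath}\equiv b_{\bar\jmath}$ in the group, and applying the words gives $a_{\bar\imath}\equiv a_{\bar\jmath}$. ∎

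## 4. Index structures satisfying (P)

**Proposition 6.** *Let $I$ be a Ramsey structure with an invariant linear order $<$. An orbit $O$ satisfies the condition in* (P) *in each of the following cases.*

*(a) Any two increasing tuples from $O$ of the same length are copies of each other.*

*(b) For all finite $A\subseteq O$ and $i\in O$ with $A<i$, the orbit of $i$ under $\operatorname{Aut}(I/A)$ contains a copy of every finite tuple from $O$.*

*(c) $I$ is the limit of the class of all linearly ordered members of a free amalgamation class in a finite relational language.*

*Proof.* A finite orbit is a singleton, so assume that $O$ is infinite. Let $I^*$ be $\aleph_1$-saturated, and colour $O^*$ by natural numbers.

(a) The set $O^*$ is uncountable, so some colour class is infinite.

For the other two cases, suppose that each colour $n$ contains no copy of some increasing tuple $\bar e_n$ from $O$.

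(b) Call a complete type $q(x)$ over a finite $A\subseteq O^*$ *high* if it says $x\in O$ and $A<x$. By elementarity and saturation, the realisations of a high type contain a copy of every finite tuple from $O$.

Given a high type $q$ and a colour $n$, choose among the realisations of $q$ a copy $j_1<\dots<j_r$ of $\bar e_n$ whose initial segment $j_1,\dots,j_l$ of colour $n$ is as long as possible. Then $l<r$, and $\operatorname{tp}(j_{l+1}/Aj_1\dots j_l)$ is a high extension of $q$. It has no realisation of colour $n$, since such a realisation would extend to a copy with a longer initial segment of that colour.

Do this successively for $n=0,1,\dots$. A realisation of the union of the resulting types has no colour, a contradiction.

(c) Say that $S$ lies *beyond* $A$ if $A<S$ and no relation other than $<$ holds of a tuple from $A\cup S$ that meets both sets. Choose a finite $E_n\subseteq O$ of least size such that, for some countable $A_n\subseteq I^*$, no copy of $E_n$ of colour $n$ lies beyond $A_n$. Then $E_n\neq\emptyset$. Put $A=\bigcup_nA_n$.

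By minimality, we can successively choose copies $S_n$ of $E_n\setminus\{\max E_n\}$, of colour $n$, lying beyond $A\cup S_0\cup\dots\cup S_{n-1}$. By free amalgamation and saturation, there is a single $j\in O^*$ such that every $S_n\cup\{j\}$ is a copy of $E_n$ beyond $A$. This $j$ has no colour, a contradiction. ∎

Condition (b) is a variant of definable self-similarity [GP]. For colouring results related to (c), compare [KR].

**Corollary 7** ([Me, CH, BPT]). *A nice graph $C$ is stable, $\mathrm{NIP}_k$ or $\mathrm{NFOP}_k$ if and only if $M(C)$ has the same property.*

*Proof.* Each property is equivalent to the collapse of a Ramsey structure to a fixed reduct.

- For stability, which is $\mathrm{NFOP}_1$, take $(\mathbb Q,<)$ and forget the order.
- For $\mathrm{NIP}_k$, take the ordered random $(k+1)$-partite $(k+1)$-uniform hypergraph and forget the edges [CPT].
- For $\mathrm{NFOP}_k$ with $k\ge2$, take the $(k+1)$-partite structure $\mathcal H_k$ of [ACT, Theorem 4.15] and forget its relation $R$.

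In each case the orbits are the parts, and each part carries only a linear order. Apply Proposition 6(a) and Theorem 1. ∎

**The gaps in [BPT].** The Claim in the first lemma of [BPT, §4.2] asserts the following. Given $i_1<\dots<i_n<i$, there is a single tuple $\bar\jmath$ in an elementary extension such that $(\bar\jmath,k)$ has the quantifier-free type of $(i_1,\dots,i_n,i)$ for every $k\in I$ in the orbit of $i$.

This fails in the generic ordered triangle-free graph, where it would give a vertex adjacent to all of $I$. When the Claim does hold and $I$ is $\aleph_0$-categorical, it implies condition (b) above. Indeed, for finitely many $k$ we can find $\bar\jmath$ inside $I$ and move it to $(i_1,\dots,i_n)$ by an automorphism.

The second argument [BPT, §5] passes to a cofinal set of indices on which the word is constant. It then treats this set as containing a copy of $I$, which assumes a pigeonhole property like (P).

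## 5. Proof of Theorem 2

The obstruction is that linear relations are not controlled by relations of bounded arity, a phenomenon also exploited in [Ma].

A finite Boolean algebra is *naturally ordered* if its atoms are linearly ordered and, for $x\neq y$, we have $x<y$ exactly when the largest atom below $x\triangle y$ lies below $y$. These algebras form a Ramsey Fraïssé class, by the Graham–Rothschild theorem [KPT, §6(D)]. Let $I$ be its limit, which is $\aleph_0$-categorical. We use set notation for the Boolean operations.

Let $C$ be the two-way infinite path, which is nice.

Write $x\approx y$ if $x=y=0$, or if $x$ and $y$ have the same largest atom in a finite subalgebra containing both. The choice of subalgebra does not matter, because its atoms are ordered according to their largest atoms in any finite extension.

### The group does not collapse $I$

Identify each $x\in I$ with its $\mathbb F_p$-valued indicator function on the Stone space of $I$. These functions span a countable vector space, which we embed in $M(C)'$. Let $\mu_x$ be the image of $x$. Since $p$ is odd,
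$$\mu_x\mu_y=\mu_z\iff z\text{ is the disjoint union of }x\text{ and }y.$$
Choose also $\nu_x\in M(C)$ with $\nu_x=\nu_y\iff x\approx y$. The modelling property gives an $I$-indiscernible sequence satisfying both equivalences.

Suppose that this sequence is $J'$-indiscernible for a reduct $J'$. Then every automorphism of $J'$ preserves disjoint union and $\approx$. It therefore preserves inclusion, and hence the Boolean operations. It also preserves the order, because
$$x<y\iff x\ne y\ \text{ and }\ y\setminus x\approx x\triangle y.$$
So $\operatorname{Aut}(J')=\operatorname{Aut}(I)$. By $\aleph_0$-categoricity, $J'$ is not strict.

### The graph collapses $I$ to a fixed strict reduct

Write $xEy$ if $x\approx y$ and $x^c\approx y^c$. The four orbits
$$\{0\},\qquad\{1\},\qquad\{x:0<x<x^c\},\qquad\{x:x^c<x<1\}$$
are unions of $E$-classes. Let $J$ consist of complementation and all $\emptyset$-definable binary relations that depend only on the $E$-classes of their arguments.

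This reduct is strict. For distinct $E$-equivalent $x,y$, the permutation $(x\ y)(x^c\ y^c)$ is an automorphism of $J$ that does not preserve $<$.

Let $(c_x)_{x\in I}$ be $I$-indiscernible in $\operatorname{Th}(C)$. Models of this theory are disjoint unions of two-way infinite paths, so the type of a tuple is determined by its pairwise distances. Fix orbits $O,O'$, a coordinate $f(x)$ of $c_x$ for $x\in O$, a coordinate $g(y)$ of $c_y$ for $y\in O'$, and $n\ge0$. It suffices to show that the invariant relation
$$R=\{(x,y)\in O\times O':d(f(x),g(y))=n\}$$
is quantifier-free definable in $J$.

This is clear if $O$ or $O'$ is a singleton, or if every pair in $R$ has $y\in\{x,x^c\}$. Otherwise, take $(x,y)\in R$ with $y\notin\{0,1,x,x^c\}$.

Some $u\in\{x,x^c\}$ meets both $y$ and $y^c$. In the subalgebra generated by $x$ and $y$, split off from the atom $u\cap y$ two new atoms $\epsilon,\epsilon'$ that are smaller than all the others. The elements
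$$y,\qquad y\setminus\epsilon,\qquad y\setminus(\epsilon\cup\epsilon')$$
are $E$-equivalent and have the same type over $x$. At most two vertices lie at distance $n$ from $f(x)$. So $g$ agrees on some $E$-equivalent pair $y'\subsetneq y''$ in $O'$.

All such pairs have the same type. Indeed, $y''\setminus y'$ is the least of the three atoms they generate, and $O'$ determines the order of the other two. Hence $g$ agrees on all such pairs.

If $y_1Ey_2$, then $y_1\cap y_2$ is $E$-equivalent to both. So $g$ is constant on $E$-classes. By symmetry, so is $f$. Thus $R$ is one of the relations of $J$.

We have shown that $\operatorname{Th}(C)$ collapses $I$ to the strict reduct $J$, while $\operatorname{Th}(M(C))$ does not collapse $I$ at all. Both forms of Statement A fail. ∎

**Remark.** Another common convention calls an indiscernible sequence *uncollapsed* only if $a_{\bar\imath}\equiv a_{\bar\jmath}$ implies that $\bar\jmath$ is a copy of $\bar\imath$. Theorem 1 transfers this notion too, and again (P) cannot simply be dropped.

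Let $I$ be the limit of the finite convexly ordered ultrametric spaces with distances in $\mathbb N$, which form a Ramsey class [NVT]. Let $C$ be the random graph with every edge subdivided once. This graph is nice, unstable and $\aleph_0$-categorical. Since $I$ has one orbit of points and infinitely many orbits of pairs, $\operatorname{Th}(C)$ has no uncollapsed sequence.

Assign distinct vertices $v_\beta$ to the closed balls $\beta=\beta(i,n)$ of $I$, and put $a_i^N=\prod_{n<N}v_{\beta(i,n)}$. For $N\ge d(i,j)$, the support of $a_i^N(a_j^N)^{-1}$ has size $2d(i,j)$. Each finite support size is definable in the group, by the proof of Lemma 5. Compactness therefore gives a sequence whose types of pairs determine $d$. Append tuples coding $<$, using instability, and apply the modelling property. The result is an uncollapsed sequence in $\operatorname{Th}(M(C))$.
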